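\documentclass[leqno]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\gap}{gap}

\title{A short proof of combinatorial invariance for $\widetilde{A}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burrull, Libedinsky and Plaza proved that isomorphic Bruhat intervals in the affine Weyl group of type $\widetilde{A}_2$ have the same Kazhdan-Lusztig polynomial. We give a short proof of their theorem. It rests on one inequality: every interval $[x,y]$ of odd length in this group contains some $z>x$ with $P_{x,y}(1)\leq P_{z,y}(1)+1$.
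\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan-Lusztig polynomial $P_{x,y}(q)$ is defined by a recursion involving the generators of a Coxeter group \cite{KL79}. According to the combinatorial invariance conjecture of G.~Lusztig and M.~Dyer \cite{Dye87}, it nevertheless depends only on the abstract poset $[x,y]$.

The case of lower intervals was settled by F.~Brenti, F.~Caselli and M.~Marietti \cite{BCM06} and by E.~Delanoy \cite{Del06}. G.~Burrull, N.~Libedinsky and D.~Plaza \cite{BLP23} proved the conjecture for any two intervals in type $\widetilde{A}_2$. For arbitrary Coxeter groups, G.~Barkley, C.~Gaetz and T.~Lam \cite{BGL26} treated the coefficient of $q$ and the intervals of length at most $6$. A recent preprint of OpenAI \cite{Ope26} presents a proof of the full conjecture. It transports reflection orders along the isomorphism, and proves simultaneously that certain submodules of the stalks of Braden-MacPherson sheaves are free. None of these results is used below.

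In this paper we give a simpler proof of the theorem of \cite{BLP23}. The original proof divides the group into four regions, refines the formulas of \cite{LP23} for the Kazhdan-Lusztig basis, and follows certain distinguished elements through the isomorphism for each of the ten pairs of regions. We replace all of this by a bound on the number
\[
\gap(x,y)=P_{x,y}(1)-\max_{x<z\leq y}P_{z,y}(1),
\]
which concerns one interval at a time: \emph{if $[x,y]$ has odd length, then $\gap(x,y)\leq 1$.} The theorem follows by induction on the length. In even length, $P_{x,y}$ is always determined by the proper subintervals. In odd length, the bound says that $P_{x,y}$ is obtained from some $P_{z,y}$ by adding at most one monomial. The derivative at $q=1$ of the defining relation of $P_{x,y}$ then identifies this monomial.

Besides textbook material we use two classical theorems. One is the monotonicity of Kazhdan-Lusztig polynomials \cite{BM01}, which is also an input of \cite{BLP23}. The other is Lusztig's formula for weight multiplicities \cite{Lus83}, for $GL_3$. We need neither the formulas of \cite{LP23} nor the conjecture for short intervals.

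Some of the ideas are borrowed. The division into regions comes from \cite{LP23,BLP23}. The observation about even length is standard (see for instance \cite{Inc07}). Differentiation at $q=1$ goes back to the Carrell-Peterson criterion \cite{Car94}, and M.~Kobayashi \cite{Kob13} used it to prove inequalities between the numbers $P_{x,y}(1)$. Our contribution is the bound on the gap and the deduction of combinatorial invariance from it.

\subsection{Structure of the paper}
Section \ref{sec prelim} collects known facts. The gap is bounded in Section \ref{sec bounds}. Section \ref{sec inv} describes two quantities preserved in the inductive step, and Section \ref{sec proof} contains the main theorem.

\section{Preliminaries}\label{sec prelim}

\subsection{The affine Weyl group of type \texorpdfstring{$\widetilde{A}_2$}{A2 tilde}}
Let $W$ be the Coxeter group with generators $S=\{s_0,s_1,s_2\}$, in which any product of two distinct generators has order $3$. Indices of generators are read modulo $3$. We write $\ell(x,y)=\ell(y)-\ell(x)$ for the length of a Bruhat interval $[x,y]$.

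As in \cite[Section 8.3]{BB05}, we view elements of $W$ as bijections $x\colon\ZZ\to\ZZ$ with $x(k+3)=x(k)+3$, where $s_k$ exchanges $k+3m$ and $k+1+3m$ for all $m$. Then
\begin{equation}\label{eq descents}
xs_k>x\iff x(k)<x(k+1),\qquad s_kx>x\iff x^{-1}(k)<x^{-1}(k+1).
\end{equation}
In particular, every element has a left ascent and a right ascent. Each $s_k$ induces a transposition of $\ZZ/3\ZZ$, so an element of even length induces a translation of $\ZZ/3\ZZ$.

Let $y_n\coloneqq s_n\cdots s_2s_1$ for $n\geq1$. No relation applies to this word, so by the word property \cite[Theorem 3.3.1]{BB05} it is the unique reduced expression of $y_n$. Let $X$ be the set of images of the elements $y_n$ under the automorphisms of $W$ that permute $S$. Let $\Theta$ be the set of elements having two left descents and two right descents.

\begin{lem}\label{lem regions}
Every $y\notin X\cup\{\id\}$ can be written as $y=a\theta b$, with $\theta\in\Theta$, $a,b\in S\cup\{\id\}$ and $\ell(y)=\ell(a)+\ell(\theta)+\ell(b)$.
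\end{lem}

\begin{proof}
A reduced expression of $y$ has a factor $sts$, and $sts\in\Theta$. Among the length-additive factorizations $y=a\theta b$ with $\theta\in\Theta$ and $a,b\in W$, choose one with $\theta$ longest. Suppose that a reduced expression of $b$ begins with two letters $st$. Then $s$ is the only right ascent of $\theta$, so $t$ is a right descent, and $\theta st$ has a reduced expression ending in $tst=sts$. Hence $\theta st\in\Theta$, against our choice. Thus $\ell(b)\leq1$, and likewise $\ell(a)\leq 1$.
\end{proof}

\subsection{The Hecke algebra and weight multiplicities}
The following facts are in \cite[Section 2]{KL79}. The Hecke algebra has a $\ZZ[q^{\pm1}]$-basis $\{T_x\}$, with $T_s^2=(q-1)T_s+q$, and a ring involution given by $\overline{q}=q^{-1}$ and $\overline{T_s}=q^{-1}(T_s-(q-1))$. The $R$-polynomials are defined by $q^{\ell(y)}\overline{T_y}=\sum_{x\leq y}(-1)^{\ell(x,y)}R_{x,y}T_x$. One has $P_{y,y}=R_{y,y}=1$, and $P_{x,y}=0$ unless $x\leq y$. For $x<y$ one has $\deg P_{x,y}<\ell(x,y)/2$ and
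\begin{gather}
q^{\ell(x,y)}P_{x,y}(q^{-1})=\sum_{z\in[x,y]}R_{x,z}(q)P_{z,y}(q),\label{eq def P}\\
\sum_{z\in[x,y]}(-1)^{\ell(x,z)}R_{x,z}R_{z,y}=0.\label{eq RR}
\end{gather}
These polynomials are unchanged by inversion and by permutations of $S$. The element $C_y=\sum_xP_{x,y}T_x$ satisfies $\overline{C_y}=q^{-\ell(y)}C_y$. Applying the character $T_x\mapsto q^{\ell(x)}$, we see that
\begin{equation}\label{eq palindromic}
\textstyle\sum_{x}q^{\ell(x)}P_{x,y}(q)\quad\text{is palindromic of degree }\ell(y).
\end{equation}

Let $\mu(x,y)$ be the coefficient of $q^{(\ell(x,y)-1)/2}$ in $P_{x,y}$, which is zero if $\ell(x,y)$ is even. We will mostly work with the functions $p_y\colon W\to\ZZ$ given by
\[
p_y(x)\coloneqq P_{x,y}(1).
\]
Let $s\in S$ and $x\in W$. If $ys<y$ then $p_y(xs)=p_y(x)$. If $ys>y$ then
\begin{equation}\label{eq recursion}
p_y(x)+p_y(xs)=p_{ys}(x)+\sum_{w<y,\ ws<w}\mu(w,y)\,p_w(x).
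\end{equation}
The same statements hold with $s$ on the left.

We now recall Lusztig's theorem. Let $\theta\in\Theta$, and let $i,j$ be integers with $\theta s_i>\theta$ and $s_j\theta>\theta$. For $x\in W$ put
\[
\lambda(x)\coloneqq\big(\lceil (x(k)-j)/3\rceil\big)_{k=i-2,\,i-1,\,i}\in\ZZ^3 .
\]
This vector has sum $i-j$. It is the translation part of the element $k\mapsto x(k+i)-j$ of the extended affine Weyl group $S_3\ltimes\ZZ^3$ of $GL_3$. That element differs from $x$ by factors of length zero, and for $x=\theta$ it is the longest element of its $S_3$-double coset. In this notation, \cite[Section 2 and Theorem 6.1]{Lus83} gives the following.

\begin{thm}\label{thm Lusztig}
We have $\lambda(\theta)=(\lambda_1\geq\lambda_2\geq\lambda_3)$ and $\ell(\theta)=3+2(\lambda_1-\lambda_3)$. For every $x\in W$, the number $p_\theta(x)$ is the multiplicity of the weight $\lambda(x)$ in the irreducible $GL_3(\mathbb{C})$-module of highest weight $\lambda(\theta)$.
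\end{thm}

\begin{lem}\label{lem theta}
Every $\theta\in\Theta$ has odd length. The integers $i,j$ above can be chosen so that, for all $x\in W$,
\[
p_\theta(x)=\max\{0,\,1+r(\theta)-r(x)\},\quad\text{where}\quad r(x)\coloneqq|\{k\leq i \mid x(k)>j\}|.
\]
\end{lem}

\begin{proof}
The first claim follows from the length formula. Replacing $j$ by $j+3\lambda_2$, we may assume that $\lambda(\theta)=(m,0,-n)$. Write $\lambda(x)=\nu^+-\nu^-$ with $\nu^\pm\in\NN^3$ of disjoint supports. Counting each residue class of $k$ separately gives $r(x)=|\nu^+|$, where $|\cdot|$ is the sum of the entries. In particular $r(\theta)=m$.

For $V=\mathbb{C}^3$, the irreducible module in question is the kernel of the surjective contraction $S^mV\otimes S^nV^*\to S^{m-1}V\otimes S^{n-1}V^*$ \cite[Section 13.2]{FH91}. The monomials of weight $\lambda(x)$ have exponents $(\nu^++\gamma,\nu^-+\gamma)$ with $\gamma\in\NN^3$. Here $|\gamma|=d\coloneqq m-r(x)$ in the source and $|\gamma|=d-1$ in the target. The difference of the two counts is $\max\{0,d+1\}$.
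\end{proof}

\subsection{The Bruhat graph}
We write $x\to y$ if $x<y$ and $yx^{-1}$ is a reflection. The next lemma is \cite[Exercise 5.35]{BB05}.

\begin{lem}\label{lem derivative}
For $x<y$, the derivative of $R_{x,y}$ at $q=1$ is $1$ if $x\to y$, and $0$ otherwise.
\end{lem}

\begin{proof}
For a reduced expression $y=t_1\cdots t_m$ we have $q^m\overline{T_y}=\prod_k(T_{t_k}-(q-1))$. Deleting one letter from this expression produces each $x$ with $x\to y$ exactly once, and these $x$ have $\ell(x,y)$ odd. Since $T_uT_v\equiv T_{uv}$ modulo $q-1$, the product is congruent to $T_y-(q-1)\sum_{x\to y}T_x$ modulo $(q-1)^2$.
\end{proof}

The following result and the idea of its proof are due to Dyer \cite[Proposition 3.3]{Dye91}, in the setting of finite groups (see \cite[Section 3]{Ope26} for arbitrary ones). We include the argument for $W$.

\begin{prop}\label{prop Dyer}
If $[x,y]\simeq[x',y']$ as posets and $x\to y$, then $x'\to y'$.
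\end{prop}

\begin{proof}
Covering relations are edges. By induction on the length, it suffices to show the following for $\ell(x,y)>1$: we have $x\to y$ if and only if there are $a_1\neq a_2$ and $b_1\neq b_2$ with $x\to a_k\to b_m\to y$ for all $k,m\in\{1,2\}$.

Let $W$ act on the plane, with fundamental alcove $A$. Recall that $\ell(w)$ counts the mirrors separating $A$ from $wA$, and that a reflection $t$ satisfies $tw<w$ exactly when its mirror is one of these. A \emph{pencil} $\Pi$ is the set of all mirrors through a given vertex, or parallel to a given mirror. Two distinct mirrors lie in a unique pencil. The reflections in $\Pi$ generate a dihedral group $D_\Pi$. Let $\ell_\Pi(w)$ count the mirrors of $\Pi$ separating $A$ from $wA$. A coset $D_\Pi x$ has one alcove in each chamber of $\Pi$, so it can be identified with $D_\Pi$ in such a way that $\ell_\Pi$ is the length function. Hence for $u,v\in D_\Pi x$ we have $u\to v$ if and only if $\ell_\Pi(v)-\ell_\Pi(u)$ is odd and positive.

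Suppose that $x\to y$, with mirror $H$. Sorting the other mirrors into the pencils containing $H$ gives
\[
0<\ell(y)-\ell(x)-1=\sum_{\Pi\ni H}\big(\ell_\Pi(y)-\ell_\Pi(x)-1\big).
\]
So for some $\Pi\ni H$ the odd number $\ell_\Pi(y)-\ell_\Pi(x)$ is at least $3$. Take for $a_1,a_2$ and $b_1,b_2$ the elements of $D_\Pi x$ at which $\ell_\Pi$ equals $\ell_\Pi(x)+1$ and $\ell_\Pi(x)+2$, respectively.

Conversely, given the four elements, choose $\Pi$ with $a_1,a_2\in D_\Pi x$. If a nontrivial rotation or translation in $D_\Pi$ is a product of two reflections of $W$, then both mirrors lie in $\Pi$. So a common neighbor of two distinct elements of $D_\Pi x$ lies in $D_\Pi x$. This applies first to $b_1$ and $b_2$, and then to $y$. Thus $\ell_\Pi(y)-\ell_\Pi(x)$ is a sum of three odd positive numbers, and $x\to y$.
\end{proof}

\subsection{Monotonicity and gaps}
We use the following result of T.~Braden and R.~MacPherson \cite[Corollary 3.7]{BM01} (see \cite{Pla17} for arbitrary Coxeter groups).

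\begin{thm}\label{thm mono}
If $x\leq z\leq y$, then $P_{x,y}-P_{z,y}\in\NN[q]$.
\end{thm}

In particular $\mu\geq0$, the function $p_y$ is order-reversing on all of $W$, and $p_y(x)\geq1$ for $x\leq y$.

\begin{defn}
For $x<y$, put $\gap(x,y)\coloneqq p_y(x)-\max_{x<z\leq y}p_y(z)$. A function $F\colon W\to\ZZ$ \emph{contains} $p_y$ if it is a finite sum $\sum_wn_wp_w$ with all $n_w\in\NN$ and $n_y\geq1$.
\end{defn}

\begin{lem}\label{lem contains}
Suppose that $F$ contains $p_y$.
\begin{enumerate}
\item If $s\in S$ and $ys>y$, then $x\mapsto F(x)+F(xs)$ contains $p_{ys}$. The same holds on the left.
\item If $x<y$ and $x<z$, then $\gap(x,y)\leq F(x)-F(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{eq recursion} to the summands $p_w$ with $ws>w$; the other summands are doubled. For (2), note that $\gap(x,y)\leq p_y(x)-p_y(z)$, even if $z\not\leq y$, and that $p_w(x)-p_w(z)\geq0$ for every $w$.
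\end{proof}

Starting from $p_{\id}$ and iterating (1), we see that $p_y(x)$ is at most the number of subwords with product $x$ in any given reduced expression of $y$. We call this the \emph{subword bound}.

\section{Bounds for Kazhdan-Lusztig polynomials}\label{sec bounds}

We show that intervals of odd length have gap at most one. For $y\in X$ this follows from a stronger bound. That bound can be read off from the formulas of \cite{LP23}, but we prove it directly.

\begin{lem}\label{lem X}
If $y\in X$, then $p_y(x)\leq2$ for all $x$.
\end{lem}

\begin{proof}
By symmetry and monotonicity it suffices to prove that $p_{y_n}(\id)\leq2$. For $n\leq4$ this is the subword bound. Assume that it holds for some $n\geq4$. A permutation of $S$ takes $y_ns_0$ to $y_{n+1}$, so \eqref{eq recursion} gives
\[
p_{y_{n+1}}(\id)=p_{y_n}(\id)+p_{y_n}(s_0)-\Sigma,\qquad \Sigma\coloneqq\sum_{w<y_n,\ ws_0<w}\mu(w,y_n)\,p_w(\id).
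\]
For $m\geq4$ put $z_m\coloneqq s_m\cdots s_4s_3s_1$. This expression is reduced, because $z_ms_2s_1=y_ms_2$ has length $m+1$. It ends in $s_1s_0s_1=s_0s_1s_0$. Thus $z_ms_0<z_m$, and $y_m$ covers $z_m$. In particular $\Sigma\geq p_{z_n}(\id)\geq1$.

For $n=4,5$ the subword bound gives $p_{y_n}(s_0)\leq1$, and we are done. For $n\geq6$ we have $p_{y_n}(s_0)\leq 2$, and it suffices to prove that $\Sigma\geq2$. Put $u=z_{n-2}$.

Suppose that $s_nu>u$. Then $z_n$ covers $z_{n-1}$, $s_nu$, $z_ns_0$ and $z_ns_1$. These elements are distinct, since they arise by deleting four different letters from the expression of $z_n$. So $[\id,z_n]$ has at least four coatoms and at most three atoms. By \eqref{eq palindromic} some $P_{x,z_n}$ with $x\leq z_n$ is not $1$, whence $\Sigma\geq p_{z_n}(\id)\geq2$.

Suppose that $s_nu<u$. The interval $[u,y_{n-1}]$ has length two, so it has exactly two inner elements \cite[Lemma 2.7.3]{BB05}. These are $y_{n-2}$ and $z_{n-1}$, and neither has $s_n$ as a left descent. Hence the left version of \eqref{eq recursion} reads
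\[
p_{y_n}(u)=p_{y_{n-1}}(u)+p_{y_{n-1}}(s_nu)\geq2.
\]
As $\ell(u,y_n)=3$, we have $P_{u,y_n}=1+\mu(u,y_n)q$, so $\mu(u,y_n)\geq1$. Both $z_n$ and $u$ therefore contribute to $\Sigma$.
\end{proof}

\begin{prop}\label{prop gap}
If $x<y$ and $\ell(x,y)$ is odd, then $\gap(x,y)\leq1$.
\end{prop}

\begin{proof}
If $y\in X$, then $\gap(x,y)\leq p_y(x)-p_y(y)\leq1$ by Lemma \ref{lem X}. Otherwise write $y=a\theta b$ as in Lemma \ref{lem regions}. Recall that the elements of $\Theta$ have odd length. So if $a,b\in S$, then $\ell(x)$ is even and $x\notin\Theta$. After inverting $x$ and $y$ if necessary, we may therefore assume that one of the following holds:
\begin{enumerate}
\item[(A)] $a=\id$;
\item[(B)] $a,b\in S$, the length of $x$ is even, and $x$ has at most one right descent.
\end{enumerate}

Take $i$, $j$ and $r$ as in Lemma \ref{lem theta}, and put $G(w)\coloneqq p_\theta(w)+p_\theta(ws_i)$. We claim that for all $w\in W$,
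\begin{equation}\label{eq Lipschitz}
p_\theta(w)-p_\theta(ws)\leq1\quad\text{and}\quad G(w)-G(ws)\leq1\qquad(s\in S),
\end{equation}
and moreover
\begin{equation}\label{eq equality}
G(w)-G(ws_k)=1\ \Longrightarrow\ w(k)\leq j<w(k+1)\qquad(k=i\pm1).
\end{equation}
Indeed, let $I=\ZZ_{\leq i}$, so that $r(w)$ counts the elements of $w(I)$ that exceed $j$. The set $s_i(I)$ is obtained from $I$ by replacing $i$ with $i+1$. So right multiplication by $s_i$ changes $r$, and hence $p_\theta$, by at most one, and it does not change $G$. For $k=i\pm1$ we have $s_k(I)=I$, while $s_ks_i(I)$ is obtained from $s_i(I)$ by replacing $k$ with $k+1$. So $r(ws_k)=r(w)$ and $r(ws_ks_i)\leq r(ws_i)+1$, with equality only if $w(k)\leq j<w(k+1)$. The claim now follows from Lemma \ref{lem theta}.

\smallskip\noindent
\textbf{Case A.} Here $y$ is $\theta$ or $\theta s_i$, so $p_\theta$ or $G$ contains $p_y$. Choose $s\in S$ with $xs>x$. Lemma \ref{lem contains} and \eqref{eq Lipschitz} give $\gap(x,y)\leq1$.

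\smallskip\noindent
\textbf{Case B.} Here $y=s_j\theta s_i$, so $F(w)\coloneqq G(w)+G(s_jw)$ contains $p_y$. Suppose that $\gap(x,y)\geq2$. Then $F(x)-F(z)\geq2$ for all $z>x$. Since $F(s_jx)=F(x)=F(xs_i)$, this forces
\[
s_jx<x\quad\text{and}\quad xs_i<x.
\]
As $x$ has only one right descent, $xs_k>x$ for $k=i\pm1$, and so $F(x)-F(xs_k)\geq2$. By \eqref{eq Lipschitz} and \eqref{eq equality}, the inequalities $w(k)\leq j<w(k+1)$ hold for both $w=x$ and $w=s_jx$. Since $s_j$ exchanges $j$ and $j+1$, we get $x(k)\leq j-1$ and $x(k+1)\geq j+2$. Explicitly,
\[
x(i-1)\leq j-1,\qquad x(i)\geq j+2,\qquad x(i+1)\leq j-1,\qquad x(i+2)\geq j+2.
\]
As $x(i+2)=x(i-1)+3$, the outer two inequalities give $x(i-1)=j-1$. As $\ell(x)$ is even, it follows that $x(i)\equiv j$ and $x(i+1)\equiv j+1$ modulo $3$. The inner two inequalities now give $x^{-1}(j)<i$ and $x^{-1}(j+1)>i+1$. By \eqref{eq descents} we obtain $s_jx>x$, a contradiction.
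\end{proof}

\section{Two inductive invariants}\label{sec inv}

In this section $\phi\colon[x,y]\to[x',y']$ is an isomorphism between intervals of length $n\geq1$ in $W$, and we assume that
\begin{equation}\label{eq hypothesis}
P_{u,v}=P_{\phi(u),\phi(v)}\quad\text{for every interval }[u,v]\subsetneq[x,y].
\end{equation}
Equation \eqref{eq def P} computes $R_{u,v}$ recursively from the Kazhdan-Lusztig polynomials of the subintervals of $[u,v]$. So $R_{u,v}=R_{\phi(u),\phi(v)}$ for the same intervals. Put $\Delta\coloneqq P_{x,y}-P_{x',y'}$. When we subtract the two instances of \eqref{eq def P}, the terms with $x<z<y$ cancel, and we are left with
\begin{equation}\label{eq Delta}
q^n\Delta(q^{-1})-\Delta(q)=R_{x,y}(q)-R_{x',y'}(q).
\end{equation}

\begin{lem}\label{lem even}
If $n$ is even, then $P_{x,y}=P_{x',y'}$.
\end{lem}

\begin{proof}
By \eqref{eq RR} we have $2R_{x,y}=-\sum_{x<z<y}(-1)^{\ell(x,z)}R_{x,z}R_{z,y}$. Only proper subintervals occur on the right, so $R_{x,y}=R_{x',y'}$. Since $\deg\Delta<n/2$, equation \eqref{eq Delta} gives $\Delta=0$.
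\end{proof}

\begin{defn}
Let $\Lambda_n\colon\ZZ[q]\to\ZZ$ be the linear map with $\Lambda_n(q^k)=n-2k$.
\end{defn}

\begin{lem}\label{lem Lambda}
We have $\Lambda_n(P_{x,y})=\Lambda_n(P_{x',y'})$.
\end{lem}

\begin{proof}
Differentiate \eqref{eq Delta} at $q=1$. The left-hand side gives $\Lambda_n(\Delta)$. The right-hand side gives $0$, by Lemma \ref{lem derivative} and Proposition \ref{prop Dyer}.
\end{proof}

\section{The proof}\label{sec proof}

\begin{thm}[{\cite{BLP23}}]\label{thm main}
Let $[x,y]$ and $[x',y']$ be Bruhat intervals in the affine Weyl group of type $\widetilde{A}_2$. If they are isomorphic as posets, then $P_{x,y}(q)=P_{x',y'}(q)$.
\end{thm}

\begin{proof}
Fix an isomorphism $\phi\colon[x,y]\to[x',y']$. We use induction on the common length $n$ of the two intervals, the case $n=0$ being trivial. Thus \eqref{eq hypothesis} holds, and by Lemma \ref{lem even} we may assume that $n$ is odd.

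Choose $z$ maximizing $p_y$ on $[x,y]\setminus\{x\}$. By \eqref{eq hypothesis}, the element $\phi(z)$ maximizes $p_{y'}$ on $[x',y']\setminus\{x'\}$, and $P_{z,y}=P_{\phi(z),y'}$. Put
\[
D\coloneqq P_{x,y}-P_{z,y},\qquad D'\coloneqq P_{x',y'}-P_{\phi(z),y'}.
\]
Both polynomials lie in $\NN[q]$ by Theorem \ref{thm mono}, and their values at $q=1$ are at most $1$ by Proposition \ref{prop gap}. By the degree bound, both belong to the list
\[
0,\quad 1,\quad q,\quad\ldots,\quad q^{(n-1)/2}.
\]
On this list $\Lambda_n$ takes the pairwise distinct values $0,n,n-2,\ldots,1$. Lemma \ref{lem Lambda} gives $\Lambda_n(D)=\Lambda_n(D')$. Therefore $D=D'$, and $P_{x,y}=P_{x',y'}$.
\end{proof}

\end{document}
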